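\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IRW}{\Gamma_{\mathrm{IRW}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{An Edge-Counting Analysis of the Information-Directed Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The search for one anomalous process among $M$, using noisy observations aggregated along a binary tree, is revisited. Wang, Cohen, and Zhao bounded the Bayes risk of their information-directed random walk (IRW) by estimating its last passage times to a sequence of subtrees. We give a shorter proof, based on the fact that the crossings of a tree edge alternate in direction. Two geometric series then show that each upper level is visited a bounded number of times on average. The proof yields explicit constants, improves the error bound by a factor of order $\log M$, and also covers observations that decay to pure noise. The accompanying optimality claims are proved directly. Read literally, the original theorem needs three qualifications, which we state and justify by counterexamples.
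\end{abstract}

\begin{IEEEkeywords}
Active hypothesis testing, anomaly detection, random walk on a tree, noisy search, CUSUM.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Searching a Hierarchy for a Rare Event}

Consider $M$ processes placed at the leaves of a binary tree. One of them, the target, is anomalous. Any node can be sampled at cost $c$, and the sample gives noisy evidence of whether the target lies below that node. Naming the wrong leaf costs $1$. The goal is a strategy with a small expected total cost, or Bayes risk.

For this problem, Wang, Cohen, and Zhao~\cite{WCZ} introduced the information-directed random walk (IRW). Their main result, \cite[Theorem~1]{WCZ}, concerns models in which the Kullback--Leibler (KL) divergences between the target-present and target-absent distributions exceed a constant $\delta>0$ at every level. It asserts the risk bound
\begin{equation}\label{eq:main}
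R(\IRW)\le cB\log_2M+\frac{c\log\frac{\log_2M}{c}}{D(g_0\|f_0)}+O(c),
\end{equation}
where $g_0$ and $f_0$ are the anomalous and normal leaf distributions and the constants do not depend on $c$ or $M$. It also asserts order optimality in $M$ for every $c$, and asymptotic optimality in $c$ for all large $M$.

\subsection{Counting Edge Crossings}

The proof in~\cite{WCZ} partitions the tree into half trees and splits each trajectory at its last passage times to them. It defines a distance to the target that mixes tree steps with log-likelihood ratios, and applies a Chernoff bound to this distance to control the tail of each passage time.

We use none of these constructions. A walk that starts at the root crosses each edge downward and upward in turn. Taking expectations gives two recursions for the numbers of visits, each solved by a geometric series. The whole proof of~\eqref{eq:main} is Appendix~\ref{app:upper}. Its only outside tools are Wald's equation and Lorden's overshoot inequality, both of which are also used in~\cite{WCZ}. Appendix~\ref{app:lower} proves the lower bounds behind the optimality claims, for which~\cite{WCZ} refers to other papers.

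Three qualifications to the original statement are needed.
\begin{enumerate}
\item The proof in~\cite{WCZ} uses a uniform bound on the sample sizes of the local tests, which the KL condition alone does not supply. We prove~\eqref{eq:main} when these sample sizes are merely bounded on average, and show that it fails otherwise.
\item Order optimality in $M$ at a fixed $c$ must be understood under an error constraint, as in the dual formulation of~\cite{WCZ}, and for a prior that is not too concentrated.
\item Asymptotic optimality in $c$ holds when the divergences are nonincreasing toward the root. This monotonicity is described in~\cite{WCZ} as typical but dispensable. It cannot simply be dropped, and we give the exact condition that replaces it.
\end{enumerate}
The counterexamples are in Section~\ref{sec:disc}. They play no part in the proofs of the theorems.

\subsection{Related Work}

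The problem is an instance of Chernoff's sequential design of experiments~\cite{Chernoff}. A backtracking walk on a tree was used for noisy binary search by Feige, Raghavan, Peleg, and Upfal~\cite{FRPU}, who classified moves as toward or away from the target and applied a concentration bound. The closest work is~\cite{WCZ}, to which the model, the policy, and the bound~\eqref{eq:main} are due. Its partition into half trees also underlies the analyses for unknown distributions~\cite{Vakili}, composite hypotheses~\cite{Wolff}, and stochastic optimization~\cite{Salgia}. We know of no earlier proof of~\eqref{eq:main} by another method.

Our ingredients are classical. The classification of moves is that of~\cite{FRPU}. Counting edge crossings is a standard device for nearest-neighbor walks (see, for example,~\cite{Harris}). The repeated tests at the target form Page's CUSUM procedure~\cite{Page}, and comparing it with a test that never restarts is standard in change detection~\cite{Lorden71}. The lower bounds use decision-tree counting and the change of measure of~\cite{Chernoff,KCG}. The contribution here is to combine these ideas so that the trajectory need not be decomposed.

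\section{Problem Formulation}

Let $M=2^n$ with $n\ge1$. The leaves are at level $0$ and the root is at level $n$. A node \emph{contains} the leaves of its subtree. A sample from a level-$l$ node has density $g_l$ if the node contains the target and $f_l$ otherwise, independently of the past.

Hypothesis $H_m$, that leaf $m$ is the target, has prior probability $\pi_m$. We write $\PP_m$ and $\E_m$ for probability and expectation under $H_m$. A strategy $\Gamma$ samples nodes adaptively, stops after $\tau$ samples, and declares a leaf $\hat m$. For $c\in(0,1)$, define
\[
P_e(\Gamma)=\sum_m\pi_m\PP_m(\hat m\ne m),\qquad
Q(\Gamma)=\sum_m\pi_m\E_m[\tau],\qquad
R(\Gamma)=P_e(\Gamma)+cQ(\Gamma).
\]
Let $R^*=\inf_\Gamma R(\Gamma)$. A strategy is \emph{asymptotically optimal in $c$} if $R(\Gamma)/R^*\to1$ as $c\to0$ with $M$ fixed.

The leaf distributions $f_0\ne g_0$ do not depend on $M$ or $c$. Put
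\[
D=D(g_0\|f_0),\qquad V=\int g_0\Big(\log\frac{g_0}{f_0}\Big)^2,\qquad
\rho=\int\sqrt{f_0g_0}<1,\qquad \kappa=\frac1{1-\rho}.
\]
As in~\cite[Appendix~B]{WCZ}, we assume $V<\infty$.

\section{Information-Directed Random Walk}

We recall the policy of~\cite{WCZ}. Fix $p\in(\frac12,1)$ and let $q=1-p$. The walk starts at the root, which counts as its own parent. Each visit to a node runs one test on fresh samples.

At a node of level $l\ge1$, called an \emph{upper-level} node, the walk takes $K_l\ge1$ samples from each child. For each child it computes the sum log-likelihood ratio (SLLR) of $g_{l-1}$ to $f_{l-1}$. It moves to the parent if both sums are negative, and otherwise to a child with the largest sum. Call the move \emph{correct} if it brings the walk closer to the target and \emph{wrong} otherwise. The sample size $K_l$ is chosen, independently of $c$, so that the move is correct with probability at least $p$ wherever the target is.

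At a leaf, the walk samples until the SLLR of the current visit leaves $[0,A]$, where
\[
A=\log(n/c).
\]
An exit above $A$ ends the search, and the leaf is declared. An exit below $0$, called a \emph{rejection}, returns the walk to the parent.

\section{Performance Analysis}

\subsection{Main Structure of the Analysis}

The edges of the tree are of two kinds. On the path from the root to the target, every descent of an edge after the first repairs a mistake made at its lower end. This bounds the visits along the path, working upward from the target. Off the path, every ascent of an edge repairs a mistake made at its upper end. This bounds all other visits, working downward from the root. The first recursion starts from the number of rejections at the target, whose mean is bounded regardless of the threshold $A$.

\subsection{Informative Observations at All Levels}

\begin{theorem}\label{thm:upper}
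Let $C=\kappa/(2p-1)^2$. For every $M$, $c$, and prior,
\begin{equation}\label{eq:explicit}
P_e(\IRW)\le\frac{Cc}{n},\qquad
Q(\IRW)\le2C\sum_{l=1}^nK_l+\frac{\log(n/c)}{D}+\frac{V}{D^2}+C\kappa .
\end{equation}
In particular, \eqref{eq:main} holds with $B=2CK$ if there is a constant $K$ such that
\begin{equation}\label{eq:K}
\sum_{l=1}^nK_l\le Kn\quad\text{for all }M.
\end{equation}
Conversely, \eqref{eq:main} implies~\eqref{eq:K} for some $K$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\medskip
To relate~\eqref{eq:K} to the KL condition, let $\theta_l$ bound the ratio of the variance to the squared mean of $\log(g_l/f_l)$ under both $g_l$ and $f_l$. A move is correct whenever both SLLRs have strictly the signs of their means. By Chebyshev's inequality, a move from level $l$ is wrong with probability at most $2\theta_{l-1}/K_l$, so one may take
\begin{equation}\label{eq:cheb}
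K_l=\lfloor2\theta_{l-1}/q\rfloor+1 .
\end{equation}
If the divergences exceed $\delta$ and the variances are uniformly bounded, these $K_l$ are bounded and~\eqref{eq:main} follows.

We turn to optimality. Let $d_v(m,m')$ be the KL divergence of the sampling distribution of node $v$ under $H_m$ from that under $H_{m'}$. For a level-$l$ node, it equals $D(g_l\|f_l)$ if $v$ contains $m$ but not $m'$, $D(f_l\|g_l)$ if $v$ contains $m'$ but not $m$, and $0$ otherwise.

\begin{theorem}\label{thm:opt}
(i) Assume~\eqref{eq:K}, and let $\max_m\pi_m\le M^{-\beta}$ for a constant $\beta>0$, as holds for the uniform prior. Fix any $c,\varepsilon\in(0,1)$. For all large $M$, IRW satisfies $P_e\le\varepsilon$, and its Bayes risk and sample complexity are at most a constant times those of any strategy satisfying this constraint.

(ii) Let all divergences be finite and all $\pi_m$ positive. Then $R(\IRW)\sim R^*\sim c\log(1/c)/D$ as $c\to0$, provided that for each leaf $m$ some probability vector $w$ on the other leaves satisfies
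\begin{equation}\label{eq:W}
\sum_{m'\ne m}w_{m'}\,d_v(m,m')\le D\quad\text{for every node }v.
\end{equation}
If $D(g_l\|f_l)$ and $D(f_l\|g_l)$ are nonincreasing in $l$, this condition holds for all $M\ge M_0=2^{\lceil D(f_0\|g_0)/D\rceil}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\subsection{Observations That Decay to Pure Noise}

Since~\eqref{eq:explicit} charges each level separately, it also gives Theorems~2 and~3 of~\cite{WCZ}. Let $f_l$ and $g_l$ be Bernoulli with parameters $\mu_l\in(0,\frac12)$ and $1-\mu_l$. Then~\eqref{eq:cheb} applies with $\theta_l=(1-2\mu_l)^{-2}$. If $1-2\mu_l\propto(l+1)^{-\alpha}$ with $\alpha>0$, then $\sum_lK_l=O((\log_2M)^{2\alpha+1})$. If $1-2\mu_l\propto\alpha^{-l}$ with $\alpha>1$, then $\sum_lK_l=O(M^{\log_2\alpha^2})$. Substituting these sums in~\eqref{eq:explicit} gives the two results.

\section{Discussions}\label{sec:disc}

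This section explains why each of the three qualifications is needed.

\subsection{The KL Condition and the Local Sample Sizes}

Let $g_l$ put masses $u_l$ and $u_l'$ on $+1$ and $-1$ and the remaining mass on $0$, where
\[
u_l-u_l'=2^{-l-1},\qquad \log(u_l/u_l')=2^{l+1}.
\]
Let $f_l(y)=g_l(-y)$. Both divergences equal $1$ at every level, yet $u_l+u_l'=2^{-l-1}\coth(2^l)\le2^{-l}$. The test at the root therefore sees only zeros, except with probability at most $4K_n/M$. On such data, its move is correct with probability at most $\frac12$ for targets in one of the two halves. Hence $p\le\frac12+4K_n/M$, so $K_n$ grows at least linearly in $M$ and~\eqref{eq:main} fails.

\subsection{Order Optimality at a Fixed Sampling Cost}

Guessing without sampling gives $R^*\le1$, whereas $R(\IRW)\ge2cn$. For fixed $c$, the unconstrained ratio $R(\IRW)/R^*$ thus diverges with $M$ in every model. The error constraint in Theorem~\ref{thm:opt}(i) rules out such guessing, provided that the prior is not too concentrated.

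Without the constraint, inequality~\eqref{eq:bits} below still gives $R^*\ge\min\{1,cn\}-c$ for the uniform prior. So the term $cB\log_2M$ has the right order throughout the range $c\log_2M\le1$.

\subsection{Asymptotic Optimality Without Monotonicity}

Appendix~\ref{app:nec} shows that~\eqref{eq:W} is also necessary for asymptotic optimality. It can fail for every $M$. Let $g_0$ and $f_0$ be Bernoulli with parameters $0.01$ and $0.5$, and let $g_l=f_0$ and $f_l=g_0$ for $l\ge1$. Then
\[
D(f_0\|g_0)=D(g_1\|f_1)>\log5>2\log2>2D.
\]
Taking $v$ to be the sibling of $m$ in~\eqref{eq:W} forces the weight of that sibling below $\frac12$. Taking $v$ to be the parent of $m$ forces the remaining weight below $\frac12$. No probability vector does both.

\section{Conclusion}

The risk bound for IRW follows from the alternation of edge crossings and elementary estimates for the leaf test. Up to a constant factor, the upper levels cost one local test each. Confirming the target costs no more than a single one-sided likelihood ratio test.

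\appendices

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Fix the target. We first treat the leaves and then the walk.

\begin{lemma}\label{lem:leaf}
(a) A visit to a normal leaf takes at most $\kappa$ samples on average, and ends in a declaration with probability at most $e^{-A}$.

(b) Over all visits to the target combined, the expected number of rejections is at most $\kappa-1$, and the expected number of samples is at most $A/D+V/D^2$.
\end{lemma}
\begin{IEEEproof}
Let $S_t$ be the SLLR of $t$ i.i.d.\ leaf samples, with $S_0=0$. Write $\PP_f$ or $\PP_g$ according to whether they are drawn from $f_0$ or $g_0$. Markov's inequality for $e^{\pm S_t/2}$ gives
\begin{equation}\label{eq:rho}
\PP_f(S_t\ge0)\le\rho^t,\qquad \PP_g(S_t\le0)\le\rho^t .
\end{equation}

(a) The visit takes more than $t$ samples only if $S_t\ge0$, so its mean length is at most $\sum_{t\ge0}\rho^t=\kappa$. On the event $E_t$ of a declaration at sample $t$, the likelihood ratio exceeds $e^A$. Hence $\PP_f(E_t)\le e^{-A}\PP_g(E_t)$, and we sum over these disjoint events.

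(b) Let the successive visits to the target read their samples from one i.i.d.\ sequence. After sample $t$, the test statistic is $S_t-S_u$, where $u<t$ is the index of the latest rejection, or $u=0$ if there was none. A rejection at $t$ means $S_t<S_u$, so by induction $S_u\le0$ throughout. This has two consequences.

First, a rejection at $t$ requires $S_t<0$. By~\eqref{eq:rho}, the expected number of rejections is at most $\sum_{t\ge1}\rho^t=\kappa-1$.

Second, the statistic is at least $S_t$, so at most $T=\min\{t:S_t>A\}$ samples are read. Lorden's inequality~\cite{Lorden70} states that $\E[S_T-A]\le V/D$ for any $A\ge0$ and i.i.d.\ increments with mean $D>0$ and second moment $V$. Wald's equation~\cite{Wald}, $\E[S_T]=D\,\E[T]$, then gives $\E[T]\le A/D+V/D^2$.
\end{IEEEproof}

\begin{lemma}\label{lem:walk}
For each $l\ge1$, the expected number of visits to level $l$ is at most $C$. So is the expected total number of visits to normal leaves.
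\end{lemma}
\begin{IEEEproof}
For $1\le l\le n$, let $a_l$ be the expected number of visits to the target's ancestor at level $l$. Let $b_l$ be the expected number of visits to the other level-$l$ nodes, and put $x_l=a_l+b_l$. We use two facts.
\begin{itemize}
\item Given the past, a move from an upper-level node is correct with probability at least $p$. Summing over time, a set of such nodes with $x\in[0,\infty]$ expected visits makes on average at least $px$ correct moves and at most $qx$ wrong ones.
\item The crossings of each edge alternate in direction, beginning with a descent.
\end{itemize}

Consider the edge leading from the level-$l$ ancestor toward the target. Its descents are the correct moves of that ancestor. Its ascents are wrong moves of the level-$(l-1)$ ancestor, or rejections at the target if $l=1$. Descents exceed ascents by at most one, so Lemma~\ref{lem:leaf}(b) gives
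\begin{equation}\label{eq:on}
pa_1\le\kappa,\qquad pa_l\le1+qa_{l-1}\quad(2\le l\le n).
\end{equation}

Now consider the edges just above the level-$l$ nodes that do not contain the target. Their ascents are the correct moves of those nodes, and their descents are wrong moves made at level $l+1$. Ascents never exceed descents, so
\begin{equation}\label{eq:off}
pb_l\le qx_{l+1}\quad(1\le l<n),\qquad b_n=0.
\end{equation}

Let $r=q/p<1$, so that $\sum_{j\ge0}r^j=p/(2p-1)$. Since $\kappa\ge1$, iterating~\eqref{eq:on} upward gives $a_l\le\kappa/(2p-1)$. Then~\eqref{eq:off} gives $x_l\le\kappa/(2p-1)+rx_{l+1}$, with $x_{n+1}=0$. Iterating downward gives $x_l\le\kappa p/(2p-1)^2\le C$.

Finally, each visit to a normal leaf follows a wrong move at level $1$, and these number at most $qx_1\le C$ on average.
\end{IEEEproof}

\medskip
We now add up the costs. By Lemma~\ref{lem:walk}, the tests at level $l$ use at most $2CK_l$ samples on average. Lemma~\ref{lem:leaf}(a) applies to each visit to a normal leaf conditionally on the past. These visits therefore contribute at most $C\kappa$ expected samples, and error probability at most $Ce^{-A}=Cc/n$. Lemma~\ref{lem:leaf}(b) accounts for the remaining samples. This proves~\eqref{eq:explicit}, and in particular the search stops almost surely. Under~\eqref{eq:K}, we obtain
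\[
R(\IRW)\le2CKcn+\frac{c\log(n/c)}{D}+c\Big(\frac{V}{D^2}+C\kappa+C\Big),
\]
which is~\eqref{eq:main}.

Conversely, the walk must visit every level before it stops, so $R(\IRW)\ge2c\sum_lK_l$. Thus~\eqref{eq:main} at $c=\frac12$ implies~\eqref{eq:K}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:opt}}\label{app:lower}

\subsection{Order Optimality in $M$}

Let $h=\lfloor\beta n\rfloor$, so that $\pi_m\le2^{-h}$ for all $m$, and consider any strategy $\Gamma$. Independently of the target, draw in advance the strategy's random choices, and one sample from each $f_l$ and each $g_l$ for every time step. Given these draws, the run is determined by one bit per step, namely whether the sampled node contains the target. So at most $2^t$ different leaves can be declared within $t$ steps. The probability of a correct declaration within $t$ steps is therefore at most $2^{t-h}$, and
\begin{equation}\label{eq:bits}
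Q(\Gamma)\ge\sum_{t=0}^{h-1}\PP(\tau>t)\ge\sum_{t=0}^{h-1}\big(1-P_e(\Gamma)-2^{t-h}\big)\ge(1-P_e(\Gamma))h-1 .
\end{equation}
If $P_e(\Gamma)\le\varepsilon$, then $R(\Gamma)/c\ge Q(\Gamma)\ge(1-\varepsilon)\beta n-2$. On the other hand, Theorem~\ref{thm:upper} gives $P_e(\IRW)\to0$ and $Q(\IRW)\le R(\IRW)/c\le(B+o(1))n$ as $M\to\infty$. This proves~(i).

\subsection{Asymptotic Optimality in $c$}

Let $N_v$ be the number of samples taken from node $v$. We use the standard change-of-measure inequality~\cite[Lemma~1]{KCG}. It states that, for mutually absolutely continuous sampling distributions, an almost surely finite stopping time, and an event $E$ determined by that time,
\[
\sum_v\E_m[N_v]\,d_v(m,m')\ge\mathrm{kl}\big(\PP_m(E),\PP_{m'}(E)\big).
\]
Here $\mathrm{kl}$ is the binary KL divergence, which satisfies $\mathrm{kl}(x,y)\ge x\log(1/y)-\log2$.

To bound $R^*$ from below, it suffices to consider deterministic strategies with $R(\Gamma)\le R(\IRW)$, since randomization cannot lower a Bayes risk. Under every hypothesis, such a strategy stops almost surely and errs with probability at most
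\[
\eta=R(\IRW)/\min_m\pi_m=O(c\log(1/c)).
\]
Take $c$ small enough that $\eta<1$. Apply the inequality with $E=\{\hat m=m\}$, and average over $m'$ with the weights in~\eqref{eq:W}. This gives
\[
D\,\E_m[\tau]\ge(1-\eta)\log(1/\eta)-\log2\ge(1-o(1))\log(1/c).
\]
Hence $R^*\ge(1-o(1))\,c\log(1/c)/D$, which matches Theorem~\ref{thm:upper}.

It remains to verify~\eqref{eq:W} for nonincreasing divergences when $n\ge k=\lceil D(f_0\|g_0)/D\rceil$. For $j=1,\dots,k$, put weight $1/k$ on a leaf $m_j$ whose lowest common ancestor with $m$ is at level $j$. If $v$ contains $m$, then every $d_v(m,m_j)$ is at most $D$. Otherwise $v$ contains at most one $m_j$, and the weighted sum is at most $D(f_0\|g_0)/k\le D$. \hfill$\blacksquare$

\section{Necessity of Condition~\eqref{eq:W}}\label{app:nec}

Fix $M$, let all divergences be finite, and suppose that~\eqref{eq:W} fails for one leaf. By symmetry it fails for all. Put $\Lambda=\log(1/c)$. By the minimax theorem, there are $D'>D$ and probability vectors $\lambda^m$ on the nodes such that
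\[
\sum_v\lambda^m_v\,d_v(m,m')>D'\quad\text{for all }m'\ne m.
\]

We use these sampling proportions, which are those of~\cite{Chernoff}, in a guess-and-confirm scheme in the manner of~\cite{YI}. In each round, sample every leaf $\lceil\sqrt\Lambda\rceil$ times and let $\hat m$ be the leaf with the largest SLLR. Then take $\lceil\lambda^{\hat m}_v\Lambda/D'\rceil$ fresh samples from each node $v$. Declare $\hat m$ if, on the fresh samples, the log-likelihood ratio of $H_{\hat m}$ to every other hypothesis exceeds $\Lambda$. Otherwise start a new round.

A round uses $(1+o(1))\Lambda/D'$ samples. By the law of large numbers, it ends the search with probability $1-o(1)$. It makes a wrong declaration with probability at most $e^{-\Lambda}=c$, by Markov's inequality for the likelihood ratio of the wrong guess to the true hypothesis. The rounds are i.i.d.\ given the target, so $R^*\le(1+o(1))\,c\Lambda/D'$.

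For IRW, use the notation in the proof of Lemma~\ref{lem:leaf}(b). The statistic at the target is at most $S_t+I$, where $I=-\inf_{s\ge0}S_s$ is almost surely finite. A correct declaration thus takes at least $T'=\min\{t:S_t+I>A\}$ samples. The strong law gives $T'/\Lambda\to1/D$ almost surely. Since $P_e(\IRW)\to0$, it follows that $R(\IRW)\ge(1-o(1))\,c\Lambda/D$. Therefore $\liminf_{c\to0}R(\IRW)/R^*\ge D'/D>1$. \hfill$\blacksquare$

\end{document}
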